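\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem*{ques}{Questions}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Ergodic and generic measures for subshifts]{The number of ergodic and generic measures for subshifts, with and without the regular bispecial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damron and Fickenscher proved that a transitive subshift satisfying the regular bispecial condition, with complexity growth constant $K$, has at most $\frac{K+1}{2}$ ergodic measures. We show that only high powers need to be constrained, and that $K$ may be replaced by $\limsup p(n)/n$. This is a case of an inequality for all infinite transitive subshifts of linear complexity. We also answer two of their questions. For each $K\geq4$ there is a minimal subshift with $p(n+1)-p(n)=K$ for all $n$ and with $K-2$ ergodic measures, the largest possible number. Under the regular bispecial condition, the largest possible number of generic measures is $K-\Theta(\sqrt K)$.
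\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\AAA$ be a finite alphabet and $S$ the left shift on $\AAA^\ZZ$. A \emph{subshift} is a closed set $X\subseteq\AAA^\ZZ$ with $SX=X$. All subshifts in this paper are infinite. Write $\LLL$ for the set of words occurring in $X$ and $p(n)$ for the number of such words of length $n$, and put
$$s(n)=p(n+1)-p(n),\qquad \alpha=\limsup_{n\to\infty}\frac{p(n)}{n}.$$
We call $X$ \emph{transitive} if for all $u,v\in\LLL$ some word $uwv$ lies in $\LLL$. Let $\EEE(X)$ be the set of ergodic probability measures. An invariant probability measure $\mu$ is \emph{generic} if, for some $x\in X$, every word $w$ occurs in $x_1x_2\cdots$ with frequency $\mu[w]$. Ergodic measures are generic. These notions depend only on $\LLL$, so our results apply equally to one-sided subshifts with $SX=X$.

Boshernitzan \cite{Bos} proved that $|\EEE(X)|\leq\lfloor\alpha\rfloor-1$ when $X$ is minimal and $\alpha\geq2$. Cyr and Kra \cite{CK} showed that this is sharp and extended it to generic measures; see \cite{DOP} for transitive systems. For a minimal exchange of $d$ intervals one has $\alpha\leq d-1$, yet Katok \cite{Kat} and Veech \cite{Vee} obtained the much smaller bound $d/2$, which is attained \cite{Yoc}.

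Damron and Fickenscher studied this gap in two papers. In \cite[Theorem 1.1]{DF1} they proved that
\begin{equation}\label{eq:DF1}
|\EEE(X)|\leq K-2\quad\text{if $X$ is minimal and $s(n)=K\geq4$ for all large $n$.}
\end{equation}
In \cite{DF2} they assumed the \emph{regular bispecial condition} (RBC), which asks that every long bispecial word have exactly one right special left extension and exactly one left special right extension. Then $s(n)$ is eventually equal to a \emph{growth constant} $K$, and their main theorem gives $|\EEE(X)|\leq\frac{K+1}2$ for transitive $X$. They left the following open.

\begin{ques}[{\cite[Section 7]{DF2}}]
Does the bound $\frac{K+1}{2}$ hold whenever $s(n)$ is eventually equal to $K$, without RBC? Under RBC, does it hold for generic measures?
\end{ques}

Our first result identifies the part of RBC that matters. The \emph{extension graph} of $w\in\LLL$ is the bipartite graph with an edge from a left copy of $a$ to a right copy of $b$ whenever $awb\in\LLL$. We call $w$ \emph{acyclic} if this graph is a forest. A simple cycle in the Rauzy graph $\Gamma_m$ is \emph{tame} if every word of $\LLL$ of length at least $m$ that can be read along it is acyclic. Define
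$$\beta=\lim_{C\to\infty}\ \limsup_{m\to\infty}\ \#\{\text{simple cycles of $\Gamma_m$ of length at most $m/C$ that are not tame}\}.$$

\begin{thm}[Main Theorem]\label{thm:main}
If $X$ is transitive and $\alpha<\infty$, then
$$|\EEE(X)|\leq\frac{\lfloor\alpha\rfloor+1+\beta}{2}.$$
In particular, $|\EEE(X)|\leq\frac{\lfloor\alpha\rfloor+1}{2}$ if, for some $C$, every sufficiently long bispecial word $w$ with a period at most $|w|/C$ is acyclic.
\end{thm}

Under RBC we have $\alpha=K$ and $\beta=0$, so this contains the theorem of \cite{DF2}. The new statement does not require $s(n)$ to stabilize, and it puts no condition on words that are not high powers. For example, $\beta=0$ whenever $\LLL$ contains no $C$-th powers for some $C$.

The remaining two results answer both questions in the negative and give the bounds that hold instead.

\begin{thm}\label{thm:ecg}
For every $K\geq4$ there is a minimal subshift with $s(n)=K$ for all $n\geq1$ and with exactly $K-2$ ergodic measures.
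\end{thm}

Thus \eqref{eq:DF1} is optimal for every $K\geq4$, and the term $\beta$ cannot be dropped. In these examples $\beta\leq K$, because cycles of $\Gamma_m$ of length at most $m/2$ are disjoint by the Fine--Wilf theorem, and each contains a right special word. So Theorem \ref{thm:main} is sharp up to an additive constant for them, while interval exchanges show that it is sharp when $\beta=0$.

\begin{thm}\label{thm:generic}
\begin{enumerate}
\item A transitive subshift satisfying RBC with growth constant $K$ has fewer than $K+1-\sqrt{K/3}$ generic measures.
\item If $G=K-2\lceil\sqrt{2K}\,\rceil-10$ is positive, then some minimal subshift satisfying RBC with growth constant $K$ has at least $G$ generic measures.
\end{enumerate}
\end{thm}

For $K\geq12$, part (1) improves the bound $K-1$ of \cite{CK} in this class. Part (2) exceeds $\frac{K+1}2$ for all large $K$. Together they determine the order of the deficit from $K$, though not its constant.

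\subsection{Outline of paper}

Section \ref{sec:def} fixes notation and describes a coloring of words by measures, an idea from \cite{Bos,DF1}. Section \ref{sec:exit} treats the exit words of \cite{DF2}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. In place of the separation argument of \cite{DF2}, we use a dimension count resembling Katok's isotropy argument: we find independent cycles, and independent linear functionals that vanish on them.

Section \ref{sec:moves} turns the bispecial moves of \cite{DF1,DF2} into a method for constructing subshifts. Section \ref{sec:ecg} uses it to prove Theorem \ref{thm:ecg}, and Section \ref{sec:generic} contains the proof of Theorem \ref{thm:generic}. Section \ref{sec:future} lists what remains open.

\section{Definitions}\label{sec:def}

\subsection{Languages and Rauzy graphs}

Let $\LLL_m$ be the set of words of length $m$ in $\LLL$. A word is \emph{right special} if it has at least two right extensions in $\LLL$. \emph{Left special} is defined symmetrically, and a word with both properties is \emph{bispecial}. There are at most $s(m)$ right special words of length $m$.

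Words that are not bispecial are acyclic. Two further facts are immediate under RBC. All long words are acyclic, and every long right special word is a suffix of a right special word of each greater length.

The \emph{Rauzy graph} $\Gamma_m$ has vertex set $\LLL_m$ and edge set $\LLL_{m+1}$, each edge going from its prefix to its suffix. Paths are directed, and \emph{cycle} means simple directed cycle. Going around a cycle $\gamma$ spells a periodic sequence of least period $|\gamma|$. The factors of this sequence are the words \emph{read along} $\gamma$; they need not all belong to $\LLL$.

If $X$ is transitive, then $\Gamma_m$ is strongly connected and is not a single cycle. Hence every cycle contains a right special vertex, and the space of flows
$$\mathcal F_m=\Big\{\rho:\LLL_{m+1}\to\mathbb R\ :\ \sum_a\rho(aw)=\sum_b\rho(wb)\text{ for all }w\in\LLL_m\Big\}$$
has dimension $s(m)+1$. An invariant measure defines a flow, and so does the indicator function of a cycle.

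\subsection{Colorings}

Given finitely many distinct invariant measures $\mu_i$, choose a finite set $F$ of words and $\eps>0$ so that any two of the measures differ by more than $5\eps$ on $[v]$ for some $v\in F$. Let $|w|_v$ be the number of occurrences of $v$ in $w$. We say that $w$ is \emph{$i$-close} if
$$\big|\,|w|_v/|w|-\mu_i[v]\,\big|<\eps\quad\text{for all }v\in F.$$
No word is both $i$-close and $j$-close for $i\neq j$.

\begin{lemm}\label{lem:color}
Fix $R\geq1$ and a generic point $x$ for $\mu_i$. The following hold for all large $n$.
\begin{enumerate}
\item Every factor $x_{[a,b]}$ with $a\geq1$ and length at least $\max\{n,b/R\}$ is $i$-close.
\item If all but at most $\eps|w|$ letters of $w$ lie in disjoint $i$-close factors of length $n$, then $w$ is not $j$-close for any $j\neq i$.
\end{enumerate}
\end{lemm}

\begin{proof}
As $b\to\infty$, the number of occurrences of $v$ in $x_{[1,c]}$ is $c\mu_i[v]+o(b)$, uniformly in $c\leq b$. Subtracting two such counts gives (1). In (2), each frequency $|w|_v/|w|$ is within $2\eps+|v|/n<3\eps$ of $\mu_i[v]$.
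\end{proof}

\section{Exit Words}\label{sec:exit}

In this section $X$ is transitive and $\gamma$ is a tame cycle of $\Gamma_m$. An edge outside $\gamma$ is an \emph{entry} if it ends on $\gamma$, and an \emph{exit} if it starts on $\gamma$. There are at most $s(m)$ entries and at most $s(m)$ exits. An \emph{exit word} is a word $ayb\in\LLL$ whose path consists of an entry, zero or more edges of $\gamma$, and an exit. Thus $|y|\geq m$ and $y$ is read along $\gamma$.

The first lemma is essentially the count of exit words in \cite[Section 3]{DF2}.

\begin{lemm}\label{lem:exit}
Two exit words with the same entry and the same exit differ in length by at most $|\gamma|$. There are at most $2s(m)^2$ exit words, and every visit of a point of $X$ to $\gamma$ is finite.
\end{lemm}

\begin{proof}
The lengths of two such words $ayb$ and $ay'b$ are congruent modulo $q=|\gamma|$. Suppose that $|y'|\geq|y|+2q$. Let $a'\neq a$ and $b'\neq b$ be the letters that continue $y$ along $\gamma$. The word $y$ occurs in $y'$ as a prefix, as a suffix, and at offset $q$. Therefore $ayb'$, $a'yb$ and $a'yb'$ belong to $\LLL$, as does $ayb$. So $y$ is not acyclic, a contradiction. The first two claims follow.

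Let $e$ be an edge outside $\gamma$. By transitivity, any word of $\LLL$ read along $\gamma$ occurs between two copies of $e$, and hence inside an exit word. Such words therefore have bounded length.
\end{proof}

Call a real function $\rho$ on the words of $\LLL$ of lengths $m+1,\dots,T+1$ \emph{consistent} if $\rho(w)=\sum_a\rho(aw)=\sum_b\rho(wb)$ whenever $m<|w|\leq T$. The next lemma is a local form of an argument used for dendric subshifts in \cite{BC}.

\begin{lemm}\label{lem:local}
Let $T\geq m$, and let $z\in\LLL_{T+1}$ have its prefix or its suffix of length $T$ read along $\gamma$. There is a linear functional $\varphi$ on $\mathbb R^{\LLL_{m+1}}$, involving only edges with an endpoint on $\gamma$, such that $\rho(z)=\varphi(\rho|_{\LLL_{m+1}})$ for every consistent $\rho$.
\end{lemm}

\begin{proof}
We use induction on $T$, the case $T=m$ being trivial. For $T>m$ write $z=awb$. Then $w$ is read along $\gamma$ and $|w|\geq m$, so the extension graph of $w$ is a forest.

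The numbers $\rho(a'wb')$ are weights on the edges of this forest, and their sums at the vertices are the numbers $\rho(a'w)$ and $\rho(wb')$. Removing leaves one at a time expresses each edge weight as a fixed linear combination of the vertex sums. The induction hypothesis applies to all the words $a'w$ and $wb'$.
\end{proof}

\section{From ergodic measures to cycles}\label{sec:main}

We now prove Theorem \ref{thm:main}. We may assume that $\beta<\infty$. Put $k=\lfloor\alpha\rfloor\geq1$ and let $\mu_1,\dots,\mu_E$ be distinct ergodic measures. We will find $m$ with $s(m)\leq k$ and $\dim\mathcal F_m\geq2E-\beta$, which gives the theorem.

\subsection{Choosing a scale}

Fix an integer $C\geq4$ such that, for all large $m$, at most $\beta$ cycles of $\Gamma_m$ of length at most $m/C$ fail to be tame. Fix an integer $\lambda$ with $(k+1)(1-1/\lambda)>\alpha$. For large $n$ the interval $[n,\lambda n)$ contains some $m$ with $s(m)\leq k$, since otherwise $p(\lambda n)\geq(k+1)(\lambda-1)n$. Also $p(n)\leq(k+1)n$ for large $n$.

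Hence there is an integer $R$ such that, for every large $n$, we can choose $m_0,\dots,m_E$ with
$$s(m_t)\leq k,\qquad m_0\geq2n,\qquad m_{t+1}\geq C(k+1)m_t,\qquad (k+4)m_E\leq Rn.$$
Say that a word of length at least $n$ has \emph{color $i$} if all its factors of length $n$ are $i$-close. Let $H_i(t)$ be the subgraph of $\Gamma_{m_t}$ induced on the vertices of color $i$. For fixed $t$ these subgraphs are disjoint.

Let $\Omega_i$ be the set of $x\in X$ such that $x_{[1,Rn]}$ has color $i$. By the ergodic theorem and Lemma \ref{lem:color}(1), as $n\to\infty$,
\begin{equation}\label{eq:eta}
\mu_i(\Omega_i)\to1\qquad\text{and}\qquad
\eta_n:=\max_{j\neq i}\mu_j\{x: x_{[1,n]}\text{ is $i$-close}\}\to0.
\end{equation}
A point of $\Omega_i$ traces a path in $H_i(t)$ with more than $p(m_t)$ steps, so $H_i(t)$ contains a cycle. Call $i$ \emph{thin at $t$} if it contains only one. There are $E$ colors and $E+1$ indices, so we can fix an index $t$ which is not the first thin index of any color. Put $m=m_t$ and $H_i=H_i(t)$.

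A color that is not thin at any earlier index has two distinct cycles in $H_i$. We select two of them.

Suppose instead that $i$ is thin at some $t'<t$. The unique cycle of $H_i(t')$ has length at most $p(m_{t'})\leq m/C$. A path in $H_i(t')$ cannot return to this cycle after leaving it, and cannot repeat a vertex outside it. So for $x\in\Omega_i$ the word $x_{[m+1,3m]}$ is read along this cycle. The same periodic sequence therefore defines a cycle $\gamma_i\subseteq H_i$ with
\begin{equation}\label{eq:heavy}
|\gamma_i|\leq m/C,\qquad \mu_i\{x:x_{[1,m]}\text{ is a vertex of }\gamma_i\}\geq\tfrac12 .
\end{equation}
We select $\gamma_i$. Let $I$ be the set of colors of this second kind, and let $J\subseteq I$ consist of those for which $\gamma_i$ is tame. Then $|I\setminus J|\leq\beta$.

We have selected $2E-|I|$ cycles. They are linearly independent in $\mathcal F_m$, because cycles of different colors are disjoint and two distinct cycles are never proportional.

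\subsection{The functionals}

Fix $i\in J$ and put $q=|\gamma_i|$. By Lemma \ref{lem:exit}, each occurrence of a vertex of $\gamma_i$ in a point of $X$ lies in the central part $y$ of exactly one occurrence of an exit word. So \eqref{eq:heavy} gives
$$\tfrac12\leq\sum_{ayb}(|y|-m+1)\,\mu_i[ayb],$$
where the sum runs over at most $2k^2$ exit words. Choose one with $|y|\,\mu_i[ayb]\geq1/(4k^2)$, and put
$$T_i=\max\{m,|y|-q\}\geq|y|/2,\qquad z_i=a\,y_{[1,T_i]}.$$
Then
\begin{equation}\label{eq:diag}
T_i\,\mu_i[z_i]\geq\frac1{8k^2}.
\end{equation}

Since $y$ has period $q$ and $a\neq y_q$, two occurrences of $z_i$ start more than $T_i-q\geq T_i/2$ positions apart. The sets $\{x:x_{[-h,T_i-h]}=z_i\}$, for integers $0\leq h\leq T_i/2$, are therefore disjoint. On each of them $x_{[1,n]}$ is a factor of $y$, and so is $i$-close. Hence
\begin{equation}\label{eq:offdiag}
T_i\,\mu_j[z_i]\leq2\eta_n\qquad(j\neq i).
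\end{equation}

Let $\varphi_i$ be the functional given by Lemma \ref{lem:local} for $\gamma_i$ and $z_i$. Then $\varphi_i(\mu_j)=\mu_j[z_i]$. By \eqref{eq:eta}, \eqref{eq:diag} and \eqref{eq:offdiag}, the matrix $(T_i\varphi_i(\mu_j))_{i,j\in J}$ is strictly diagonally dominant when $n$ is large. So the functionals $\varphi_i$, $i\in J$, are linearly independent on $\mathcal F_m$.

We claim that $\varphi_i$ vanishes on every selected cycle. A cycle of another color has no edge with an endpoint on $\gamma_i$, so only $\gamma_i$ itself needs checking. All words of length $T_i+1$ read along $\gamma_i$ belong to $\LLL$: they are edges of $\gamma_i$ if $T_i=m$, and factors of $y$ otherwise. The invariant measure on the periodic orbit of $\gamma_i$ thus defines a consistent function. This function is a positive multiple of the indicator of $\gamma_i$ on $\LLL_{m+1}$, and it vanishes at $z_i$. Hence $\varphi_i(\gamma_i)=0$.

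It follows that
$$k+1\geq\dim\mathcal F_m\geq(2E-|I|)+|J|\geq2E-\beta .$$
This proves the first assertion of Theorem \ref{thm:main}. The hypothesis of the second assertion gives $\beta=0$. \qed

\section{Graphs and moves}\label{sec:moves}

The moves in this section are those of \cite{DF1,DF2}, and the terms weak and strong are Cassaigne's \cite{Cas}. We need to perform moves in an order unrelated to word length, much as for the Rauzy schemes of \cite{KM}, while still keeping exact track of lengths.

\subsection{Schemes}

A \emph{scheme} is a finite strongly connected directed multigraph in which each vertex is a \emph{merge} (two edges in, one out) or a \emph{split} (one in, two out). An edge from a merge to a split is \emph{bispecial}.

Let $e$ be a bispecial edge from $u$ to $v$. Let $a_1,a_2$ be the edges entering $u$ and $b_1,b_2$ the edges leaving $v$; an edge may appear in both lists. Choose a set $\Pi$ of pairs $(a_i,b_j)$, called \emph{passages}, in which all four symbols occur. The corresponding \emph{move} at $e$ is as follows.
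\begin{enumerate}
\item Delete $u$, $v$ and $e$. Give each $a_i$ a new terminal vertex and each $b_j$ a new initial vertex.
\item For each passage, join the two corresponding new vertices by an edge.
\item Suppress the new vertices that have only one edge in and one edge out.
\end{enumerate}
The move is \emph{weak}, \emph{regular} or \emph{strong} according as $|\Pi|=2$, $3$ or $4$. It changes the number of splits by $|\Pi|-3$. After a regular move we keep the names $u$ and $v$ for the surviving merge and split.

Sending each passage to $e$ \emph{projects} paths of the new graph to paths of the old one. This is injective on bi-infinite paths, and a path using every edge projects to a path using every edge. So if a finite sequence of moves ends in a scheme, all the intermediate graphs are strongly connected. After a regular move each old edge has a natural \emph{successor}, whose projection contains it. The successor of $e$ is the new edge from $v$ to $u$.

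Start with a scheme $\Lambda_0$, subdivide each edge at least once, and let $\AAA$ be the resulting set of vertices. Let $\Lambda_0,\Lambda_1,\dots$ be schemes, each obtained from the previous one by a move. The bi-infinite paths of $\Lambda_k$ project to a closed invariant set $X_k\subseteq\AAA^\ZZ$. Put $X=\bigcap_kX_k$. Each $x\in X$ has a unique path in each $\Lambda_k$.

Through the projections, every finite path spells a word. For a closed path $Z$, let $|Z|$ be the length of its word and $\mu_Z$ the associated periodic measure. We fix a norm that induces the weak topology on invariant probability measures.

We also give each edge a \emph{weight}. An edge of $\Lambda_0$ subdivided into $d$ steps has weight $d+1$ if it goes from a merge to a split, $d-1$ if it goes from a split to a merge, and $d$ otherwise. In a move at an edge of weight $\ell$, which we call a move of weight $\ell$, first give each passage the weight $\ell$. Then, at each new vertex that is not suppressed, add $\ell$ to the weight of its edge $a_i$ or $b_j$ and subtract $\ell$ from each of its two passages. Weights are added when a vertex is suppressed. The total weight of a closed path $Z$ is always $|Z|$.

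Call the sequence of moves \emph{complete} if every bispecial edge that appears is eventually moved.

\begin{lemm}\label{lem:realize}
For a complete sequence, the bispecial words of $X$ correspond bijectively to the moves. A move of weight $\ell$ gives a word of length $\ell$ whose extension graph has edge set $\Pi$. Consequently $s(1)$ is the number of splits of $\Lambda_0$, and
$$s(n+1)-s(n)=\#\{\text{strong moves of weight }n\}-\#\{\text{weak moves of weight }n\}.$$
If every $x\in X$ uses every edge of every $\Lambda_k$, then $X$ is minimal.
\end{lemm}

\begin{proof}
Distinct bispecial edges have no common vertex. A move at one of them therefore leaves the other and its weight unchanged, and the two moves commute. By completeness, the move at any bispecial edge currently present can be brought to the front of the remaining list. We reorder the list by always bringing forward a move of least weight.

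We compare the reordered list with Rauzy graphs, starting from the subdivided graph $\Gamma_1$. Given $\Gamma_n$, form its special graph by suppressing nonspecial vertices and replacing each bispecial vertex by a bispecial edge of zero steps. Give an edge of $d$ steps the weight $d+n$, $d-n$ or $d$, in the same three cases as above. The bispecial edges then have weight at least $n$, with equality exactly for the bispecial words of length $n$.

Define $\Gamma_{n+1}$ to be the line graph of $\Gamma_n$, keeping at each bispecial word only the passages prescribed by its move. Away from these words, $d$ decreases by one on edges from a merge to a split, increases by one on edges from a split to a merge, and is otherwise constant. So the weights there do not change. At a bispecial word, the graph and the weights change by the rules above. By induction, the moves of weight less than $n$ in the reordered list lead to the special graph of $\Gamma_n$.

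In particular, the weights in the reordered list tend to infinity. No move is lost, since the first remaining move of the original list is at an edge that is present and has a fixed weight. Each initial segment of either list is, up to commutation, the beginning of an initial segment of the other. So both lists define the same $X$. Every word in the graphs $\Gamma_n$ extends on both sides, and hence they are the Rauzy graphs of $X$. This proves the first assertions.

Finally, for large $k$ the scheme $\Lambda_k$ is obtained by moves from the special graph of $\Gamma_n$. A point that uses every edge of $\Lambda_k$ thus contains every word of $\LLL_n$.
\end{proof}

\subsection{Moves along a cycle}

Let $Z$ be a cycle in a scheme. Each merge on $Z$ has one \emph{entry}, its incoming edge outside $Z$, and each split on $Z$ has one \emph{exit}. At a bispecial edge $u\to v$ of $Z$ there are three regular moves that retain $Z$.
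\begin{itemize}
\item Omitting the passage from the entry to the exit interchanges $u$ and $v$ on $Z$. This is a \emph{twist move}.
\item Omitting the passage from $Z$ to the exit \emph{moves $v$ to the entry of $u$}. The split $v$ leaves $Z$ and subdivides that entry, taking its own exit with it.
\item Omitting the passage from the entry to $Z$ \emph{moves $u$ to the exit of $v$}, in the symmetric way.
\end{itemize}

By twist moves, let each merge of $Z$ pass the next split ahead of it, and repeat this as many times as $Z$ has splits. We call this sequence a \emph{full twist}. Each merge passes each split exactly once, and the graph returns to its original form. By stopping part of the way through, we can make any given merge of $Z$ immediately precede any given split. We do this without comment before moving a vertex off $Z$.

A visit to $Z$ entering at $u$ and leaving at $v$ gains one turn, under projection, from the move in which $u$ passes $v$. So on bi-infinite and closed paths, \emph{the projection of a full twist inserts one turn of $Z$ after each entry into $Z$}. We use this same rule to project finite paths through a full twist.

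Twist moves do not change the weights of entries and exits. They also preserve the positions of the vertices on the universal cover of $Z$, as measured by the weights. A full twist therefore adds $|Z|$ to the weight of each bispecial edge of $Z$.

\begin{lemm}\label{lem:mix}
Let $W$ be a strongly connected subgraph of a scheme. There is a finite sequence of full twists along cycles of $W$, including every such cycle, after which every bi-infinite or closed path meeting $W$ projects to a path using every edge of $W$. Closed paths in $W$ project to closed paths in $W$.
\end{lemm}

\begin{proof}
Under a full twist along $Z$, the projection of a path retains all the edges the path used, and uses all of $Z$ if the path met $Z$. Twist along every cycle of $W$ in turn, and repeat this as many times as $W$ has cycles. This suffices because $W$ is connected and is the union of its cycles.
\end{proof}

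We refer to this as \emph{mixing} $W$. A \emph{loop} is a cycle with exactly one merge and one split. Its edge from the split to the merge is its \emph{back edge}.

\section{Constant growth}\label{sec:ecg}

We prove Theorem \ref{thm:ecg}. Put $E=K-2\geq2$. As in the examples of \cite{CK}, each measure is approximated by periodic words that are renewed from time to time. The additional task is to match every strong move with a weak move of exactly the same weight.

\subsection{One round}

A \emph{standard scheme} consists of the following.
\begin{itemize}
\item Disjoint cycles $Z_1,\dots,Z_E$. For $j\geq2$, $Z_j$ is a loop with merge $u_j$ and split $v_j$. The cycle $Z_1$ has two merges $u_1,u'$ and two splits $v_1,v'$, in any order.
\item Edges $v_j\to u_{j+1}$ for $2\leq j<E$.
\item A path $v_E\to\sigma\to u_1$ through a split $\sigma$, and an edge $f:\sigma\to u'$.
\item A path $v_1\to\tau_1\to u_2$ through a merge $\tau_1$, and an edge $g:v'\to\tau_1$.
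\end{itemize}
It has $E+2=K$ splits. Write $q_j=|Z_j|$. A \emph{round} has three steps, and involves integers $A_1,\dots,A_E,N$ to be chosen below.

\emph{Step 1.} Use twist moves along $Z_1$ to make $u'\to v'$ an edge, and then full twists to give it weight $A_1$. Perform the weak move there that joins $f$ to $g$ and retains $Z_1$. Now $Z_1$ is a loop, and there is an edge from $\sigma$ to $\tau_1$, which we call the \emph{chord}.

\emph{Step 2.} Do the following for $j=2,\dots,E-1$ in turn. At this point the chord ends at a merge $\tau_{j-1}$, and there is an edge $\tau_{j-1}\to u_j$, of weight $d_j$ say.

Use full twists along $Z_j$ to give $u_j\to v_j$ the weight $A_j$, and perform the strong move there. Afterwards $Z_j$ is again a loop. There is a new split $\sigma_j$ on its entry, a new merge $\tau_j$ on its exit, and an edge $\sigma_j\to\tau_j$.

The edge $\tau_{j-1}\to\sigma_j$ is bispecial, of weight $A_j+d_j$. Perform the weak move there that joins the chord to $\sigma_j\to\tau_j$. The chord now ends at $\tau_j$, and
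\begin{equation}\label{eq:d}
d_{j+1}=A_j+\delta_j,
\end{equation}
where $\delta_j$ is the weight of $v_j\to u_{j+1}$ at the start of the round.

\emph{Step 3.} Use full twists along $Z_E$ to give $u_E\to v_E$ the weight $A_E$, and perform the strong move there, creating $\sigma_E$ and $\tau_E$. Perform $N$ further full twists along $Z_E$. The chord closes up a cycle
$$Z':\quad\tau_{E-1}\to\sigma_E\to u_E\to v_E\to\tau_E\to\sigma\to\tau_{E-1}.$$
Perform a full twist along $Z'$. Then, working along $Z'$, move $\sigma_E$ to the entry of $\tau_{E-1}$, and move $u_E$ to the exit of $\sigma$.

The result is a standard scheme with cycles $Z',Z_1,\dots,Z_{E-1}$, in this order. The roles of $u_1,u',v_1,v',\sigma,\tau_1$ are now played by $\tau_{E-1},\tau_E,\sigma,v_E,\sigma_E,u_E$, respectively. The projection of $Z'$ is a closed path independent of $N$ with $N$ turns of $Z_E$ inserted. Thus
\begin{equation}\label{eq:newloop}
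|Z'|=Nq_E+c,\qquad \mu_{Z'}\to\mu_{Z_E}\quad(N\to\infty),
\end{equation}
with $c$ independent of $N$.

\subsection{Matching the weights}

The strong moves of a round have weights $A_2,\dots,A_E$. The weak moves have weights $A_1$ and $A_j+d_j$ for $2\leq j<E$. We require
$$A_2=A_1,\qquad A_{j+1}=A_j+d_j\quad(2\leq j<E).$$
The number $d_2$ is fixed at the start of the round. By \eqref{eq:d}, the requirement amounts to $A_j=c_jA_1+e_j$, where the integers $e_j$ are fixed at the start of the round, and
$$c_1=c_2=c_3=1,\qquad c_{j+1}=c_j+c_{j-1}\quad(j\geq3).$$
Full twists allow $A_j$ to be any sufficiently large integer in one residue class modulo $q_j$. This class does not depend on the other $A_i$.

Put $Q=c_1\cdots c_E$. We maintain the condition that $q_1,\dots,q_E,Q$ are pairwise coprime. It holds initially if we subdivide so that the $q_j$ are distinct large primes. Given this condition, the Chinese remainder theorem provides arbitrarily large $A_1$ for which all the $A_j$ are allowed. We take $A_1$ so large that every $Z_j$ receives at least one full twist. By \eqref{eq:newloop} there are arbitrarily large $N$ with $|Z'|\equiv1\pmod{Qq_1\cdots q_{E-1}}$, and such a choice preserves the condition.

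Perform infinitely many rounds. In a standard scheme all bispecial edges lie on the $Z_j$, so they are moved in the next round. The sequence is therefore complete, and Lemma \ref{lem:realize} gives $s(n)=K$ for all $n\geq1$.

\subsection{Minimality and measures}

Each $Z_j$ becomes $Z_E$ in some round. The full twist along $Z'$ in that round omits the passage from its back edge to itself. So the periodic orbit of $Z_j$ is not in $X$, and the path of a point $x\in X$ cannot stay in $Z_j$ forever. Hence, in every standard scheme, $x$ passes through all the $Z_j$ in cyclic order. It makes a full turn at each visit, because of the twists in the following round.

Let $\Lambda$ and $\Lambda'$ be consecutive standard schemes. The first cycle of $\Lambda'$ projects onto every edge of $\Lambda$ except $\sigma\to u_1$ and $v_1\to\tau_1$. These two edges are used by the projection of any passage through the second cycle of $\Lambda'$. So $x$ uses every edge of $\Lambda$, and $X$ is minimal by Lemma \ref{lem:realize}.

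In round $r$, take $N$ so large that $\|\mu_{Z'}-\mu_{Z_E}\|<2^{-r}\kappa$, for a small fixed $\kappa>0$. Follow the $j$-th initial cycle through its successive replacements. The periodic measures converge to an invariant measure $\nu_j$ on $X$. If $\kappa$ is small, $\nu_j$ gives mass greater than $1/2$ to the letters of the $j$-th initial cycle.

These sets of letters are disjoint, so $\nu_1,\dots,\nu_E$ are linearly independent by diagonal dominance. Hence $|\EEE(X)|\geq E=K-2$, and equality follows from \eqref{eq:DF1}. \qed

\section{Generic measures}\label{sec:generic}

\subsection{The upper bound}

We prove Theorem \ref{thm:generic}(1). Let $\mu_1,\dots,\mu_G$ be distinct generic measures with generic points $x^1,\dots,x^G$. The case $G=1$ is trivial, so assume $G\geq2$.

Choose $R>K+2$ so large that $\eta=(6K+6)/(R-1)$ satisfies $(8K+10)\eta\leq\min\{\eps,1\}$. Take $n$ so large that the consequences of RBC in Section \ref{sec:def} hold from length $n$ on, that Lemma \ref{lem:color} applies to each $x^i$, and that $P:=p(n)\leq(K+1)n$.

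Within its first $P$ steps in $\Gamma_n$, the point $x^i$ traverses a cycle $\gamma_i$ whose vertices are $i$-close. These cycles are tame and disjoint. Each contains a right special vertex, so $D:=K-G\geq0$.

A \emph{string} is a sequence of these cycles, each with exactly one entry and one exit, in which the exit of each leads to the entry of the next along a path with no special interior vertex. Renumber the colors so that $\gamma_1,\dots,\gamma_L$ is a string. We claim that
\begin{equation}\label{eq:string}
L\leq D+1.
\end{equation}

Let $t_j$ be the least number of steps in a complete visit to $\gamma_j$, and put $\ell_j=n+t_j$. By Lemma \ref{lem:exit}, every visit takes at most $t_j+P$ steps. So for $j<L$ the point $x^j$ reaches $\gamma_{j+1}$ by step $3P+t_j$, and then reads a word of length at least $\ell_{j+1}$ along it.

Take a prefix of this word whose length $\ell$ is a multiple of $n$ and is at least $\ell_{j+1}/2$. By Lemma \ref{lem:color}(2), this prefix is not $j$-close. By Lemma \ref{lem:color}(1), $R\ell<3P+t_j+\ell$. Since $3P+t_j\leq(3K+3)\ell_j$, we obtain
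\begin{equation}\label{eq:decay}
\ell_{j+1}\leq\eta\,\ell_j .
\end{equation}

To prove \eqref{eq:string} we may assume $L\geq2$. Put $m=t_1$. Since $n\leq\ell_2\leq\eta\ell_1$, we have $m\geq\ell_1/2\geq n$. For $j\leq L$, extend the right special vertex of $\gamma_j$ to the left to a right special word $w_j$ of length $m$. These $L$ words are distinct.

Consider an occurrence of $w_j$ that is followed by the exit from $\gamma_j$, and trace its path backward. It reaches $\gamma_1$ in at most
$$\sum_{h=2}^L(t_h+2P)\leq(2K+2)\sum_{h=2}^L\ell_h\leq(4K+4)\eta\ell_1$$
steps, and then stays on $\gamma_1$ for at least $m$ steps. So all but $(4K+5)\eta\ell_1\leq\eps m$ letters of $w_j$ lie in disjoint $1$-close factors of length $n$. Thus $w_j$ is not $i$-close for any $i\neq1$.

On the other hand, for each $i\neq1$ the point $x^i$ provides a cycle of $i$-close vertices in $\Gamma_m$, and hence an $i$-close right special word of length $m$. Therefore $L+G-1\leq K$, which is \eqref{eq:string}.

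Now contract each $\gamma_i$ in $\Gamma_n$ to a point. The resulting graph is strongly connected and has $D$ more edges than vertices. If $D=0$ it is a single cycle, so the $\gamma_i$ form a string that closes up, contradicting \eqref{eq:decay}. Thus $D\geq1$.

At most $2D$ vertices of the contracted graph have in-degree or out-degree greater than one, and their out-degrees add up to at most $3D$. The remaining vertices lie on at most $3D$ unbranched paths. By \eqref{eq:string}, each of these paths contains at most $D+1$ contracted cycles in its interior. Hence $G\leq2D+3D(D+1)$, and
$$K=G+D\leq3D^2+6D<3(D+1)^2 .$$
This gives $G<K+1-\sqrt{K/3}$. \qed

\subsection{Chains}

For the lower bound we make the generic points follow long periodic words that imitate mixtures of two fixed measures. The first interval exchange with a non-ergodic generic measure, due to Chaika and Masur \cite{CM}, also realizes a mixture of two measures. To use about one split per measure, we store the periodic words in long chains.

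We use schemes that are divided into a strongly connected \emph{core} $W$ and a number of \emph{chains}. A chain with $r\geq0$ loops consists of a path from a split of $W$ to a merge of $W$, passing in turn through the bispecial edges of $r$ loops, together with the back edges of these loops. Apart from their endpoints, the chains are disjoint from the core and from each other. The first loop of a chain is its \emph{top}. A chain with no loops is a single edge, and is called \emph{empty}.

If the scheme has $K$ splits, the cycle rank of the core is
\begin{equation}\label{eq:rank}
K+1-\#\{\text{chains}\}-\#\{\text{loops in chains}\}.
\end{equation}

\begin{lemm}[Birth]\label{lem:birth}
Suppose that the core is not a single cycle. A new top loop can be added to any given chain by regular moves in the core, leaving all existing loops and all other chains intact. The new loop and the closed paths of the new core project to closed paths in the old core.
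\end{lemm}

\begin{proof}
Let $\sigma$ be the initial split of the chain, and let $Z$ be a cycle of $W$ through $\sigma$. Since $W\neq Z$, there is a path $Y$ in $W$ from a split $v$ of $Z$ to a merge $u$ of $Z$ that has no edge or interior vertex on $Z$. We have $v\neq\sigma$, because the exit of $\sigma$ is not in $W$.

Move each merge of $Z$ other than $u$ to the exit of $v$. Then move each split of $Z$ other than $\sigma$ to the entry of $u$, taking $v$ last. Now $Z$ is a loop with vertices $u$ and $\sigma$, entered from $v$. It is the new top of the chain, which starts at $v$.

The path $Y$ has been closed up into a cycle containing all the vertices that were moved. The entries and exits that $Z$ had in $W$ are now attached to this cycle or belong to it. So the new core is strongly connected. All the moves took place on $Z$, which gives the last assertion.
\end{proof}

Consider a chain with loops $o_1,\dots,o_r$, listed from the top. To \emph{release} it with exponents $N_1,\dots,N_r$ means the following.
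\begin{enumerate}
\item Perform $N_j$ full twists along $o_j$, for each $j$.
\item Add the chain to the core, and mix the enlarged core.
\item For each remaining chain, perform a full twist along a cycle of the enlarged core through its initial split.
\item Remove the back edge of $o_1$ from the core and regard it as an empty chain. If $r=0$, use the released edge itself.
\end{enumerate}
The underlying graph and the number of chains do not change. Steps (2)--(4) are chosen independently of the exponents.

\begin{lemm}\label{lem:release}
A release has the following properties.
\begin{enumerate}
\item A closed path meeting the enlarged core projects to a closed path that enters every $o_j$. The projection is obtained from a path independent of the exponents by inserting $N_j$ turns at each entry into $o_j$.
\item Let $o$ be the top loop of another chain, and let $j\leq r$. There is a path $g$ such that, in the projection of any bi-infinite path, each entry into $o$ is preceded by an entry into $o_j$, then $N_j$ turns of $o_j$, then $g$. Here $g$ ends with the entry into $o$, and its word has length at most $c(1+N_{j+1}+\dots+N_r)$, with $c$ independent of the exponents.
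\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) follows from Lemma \ref{lem:mix}. For (2), let $\sigma$ be the initial split of the chain of $o$. Project through the twist made for this chain in step (3). Each entry into $o$ is then immediately preceded by a full turn of a fixed cycle based at $\sigma$.

Project further, through the earlier twists of steps (3) and (2). This turn becomes a fixed closed path based at $\sigma$ that uses every edge of the enlarged core. Consider its last entry into $o_j$. After that entry it enters each of $o_{j+1},\dots,o_r$ once, and none of $o_1,\dots,o_j$. Projecting through step (1) gives the claim.
\end{proof}

\subsection{The lower bound}

We prove Theorem \ref{thm:generic}(2). Put $L=\lceil\sqrt{2K}\,\rceil$, so that $G=K-2L-10\leq L(L+1)/2$. Fix distinct numbers $\theta_1,\dots,\theta_G\in(0,1)$.

Start with a scheme having $K$ splits and the following $L+5$ chains.
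\begin{itemize}
\item Chains $P_0,\dots,P_L$, where $P_h$ has at most $L-h$ loops. They have $G$ loops in all, labelled $1,\dots,G$.
\item Four auxiliary chains. Two contain a single loop each, called $U$ and $V$, and two are empty.
\end{itemize}
There will never be more than $G+L+4$ loops in chains. By \eqref{eq:rank}, the core always has cycle rank at least $2$, so Lemma \ref{lem:birth} always applies. An initial scheme is obtained from a cycle by attaching directed paths, and then the chains, at new vertices.

\emph{Painting a loop.} To paint a loop with label $i$ on a chain $P_h$, proceed as follows.

Release the chain of $U$. Perform a birth on the resulting empty chain and another on an empty auxiliary chain, producing loops $U'$ and $U''$. By Lemma \ref{lem:release}(1), a large exponent makes $\mu_{U'}$ and $\mu_{U''}$ as close to $\mu_U$ as we wish. In the same way, produce $V'$ and $V''$ from $V$.

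Next release the chains of $U''$ and $V''$, with exponents $N$ and $N'$, and perform a birth on $P_h$. The new loop projects to a fixed closed path with $kN$ turns of $U''$ and $k'N'$ turns of $V''$ inserted, where $k,k'\geq1$ do not depend on $N,N'$. Taking $N,N'$ large and in a suitable ratio makes its periodic measure as close as we wish to $\theta_i\mu_{U''}+(1-\theta_i)\mu_{V''}$. Finally, rename $U',V'$ as $U,V$.

In the $r$-th painting, make all these errors smaller than $2^{-r}\kappa$, for a small fixed $\kappa>0$. Then $\mu_U$ and $\mu_V$ converge to distinct measures $\nu$ and $\nu'$. The periodic measures of the successive loops with label $i$ converge to
$$\mu_i=\theta_i\nu+(1-\theta_i)\nu',$$
and these $G$ measures are distinct.

\emph{One phase.} Let $o_1,\dots,o_r$ be the loops of $P_0$, so that $r\leq L$. For each $j\leq r$, paint a loop $o_j'$ on $P_j$ with the same label as $o_j$. Then release $P_0$.

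Choose the exponents of this release in the order $N_r,\dots,N_1$. Let $g_j$ be the word supplied by Lemma \ref{lem:release}(2) for $o_j$ and the top loop $o'_j$. In phase number $t$, take $N_j\geq t$ so large that
\begin{equation}\label{eq:small}
|g_j|+|o_j'|\leq N_j|o_j|/t .
\end{equation}
This is possible because the bound on $|g_j|$ involves only exponents already chosen.

Rename $P_h$ as $P_{h-1}$ for $h\geq1$, and call the new empty chain $P_L$. Again $P_h$ has at most $L-h$ loops, and each label occurs once. Perform infinitely many phases.

\emph{RBC and minimality.} Every chain is eventually released. So, following successors, every edge belongs at some time to a core that is being mixed. In particular every bispecial edge is eventually moved. All moves are regular, so by Lemma \ref{lem:realize} the subshift $X$ satisfies RBC with $s(n)=K$.

The path of a point $x\in X$ always meets the core. Otherwise it would lie in one chain until that chain is released, contradicting Lemma \ref{lem:mix} at the release. By that lemma, $x$ uses every edge of every core that is mixed. So it uses every edge of every scheme, and $X$ is minimal.

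\emph{Generic points.} Fix a label $i$. Let $y_1,y_2,\dots$ be the words of its successive loops, read from their merges. Let $M_1,M_2,\dots$ be the exponents with which these loops are released, and let $h_1,h_2,\dots$ be the corresponding words in \eqref{eq:small}. Put
$$B_r=y_1^{M_1}h_1\,y_2^{M_2}h_2\cdots y_r^{M_r}h_r .$$

Once the $r$-th loop has been released, every entry of a bi-infinite path into the $(r+1)$-st loop is immediately preceded by $B_r$. This follows by induction from Lemma \ref{lem:release}(2). Indeed, the property persists until that loop is itself released, since the intervening moves involve neither of its vertices.

Points of $X$ enter all these loops, so $B_r\in\LLL$ for every $r$. By compactness, some $x\in X$ satisfies
$$x_1x_2\cdots=y_1^{M_1}h_1\,y_2^{M_2}h_2\cdots .$$
By \eqref{eq:small}, $|h_r|+|y_{r+1}|=o(M_r|y_r|)$. Thus all but a vanishing proportion of any long prefix of this sequence consists of blocks $y_r^{M_r}$, followed by at most one shorter power of the next word. The periodic measures of the $y_r$ tend to $\mu_i$, and $M_r\to\infty$. Hence $x$ is generic for $\mu_i$, and $X$ has at least $G$ generic measures. \qed

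\section{Future Work}\label{sec:future}

Let $G(K)$ be the largest number of generic measures of a transitive subshift satisfying RBC with growth constant $K$. Theorem \ref{thm:generic} places all limit points of $(K-G(K))/\sqrt K$ in the interval $[1/\sqrt3,\,2\sqrt2\,]$. We do not know whether this ratio converges.

Our constructions use moves that need not respect an ordering of the extensions, and we do not claim that the examples are codings of interval exchanges. In particular, we have not decided whether a minimal interval exchange of genus $g$ can have more than $g$ generic measures, a question raised in \cite[Question 2]{BCH}. For two-sided generic points, Masur \cite{Mas} proved the bound $g+s-1$, where $s$ is the number of zeros. We have also not addressed the remaining question of \cite{DF2}, which asks for a combinatorial proof of the genus bound for ergodic measures.

\end{document}
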